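\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\KL}{\mathrm{KL}}

\title{Almost-Linear Non-Interactive Locally Private Selection\\ among Gaussians via Spectral Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study hypothesis selection among $k$ distributions under non-interactive local differential privacy. The best published algorithm with a constant approximation factor uses $\tilde O(k^{3/2})$ samples, and $\Omega(k)$ are necessary already for Gaussians. We show that $k^{1+o(1)}$ samples suffice, with an absolute constant factor, for any $k$ Gaussians with a common covariance. The dimension, the means and the data distribution are arbitrary. With a factor of $\mathrm{poly}(\log\log k)$, $\tilde O(k)$ samples suffice. The same holds for product distributions with marginals bounded away from zero. For arbitrary classes, we show that our protocol, run with its best tests, is optimal class by class, up to a logarithmic factor in the samples and constants in the error. The main tool is a hierarchy of graphs with few large eigenvalues, which lets all $\binom k2$ comparisons share their samples.
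\end{abstract}

\section{Introduction}

In hypothesis selection we are given a class $Q$ of $k$ distributions and samples from an unknown distribution $p$. We must return $\hat q\in Q$ with
\begin{equation}\label{eq:goal}
\|\hat q-p\|_1\le C\cdot\OPT+\alpha,\qquad \OPT:=\min_{q\in Q}\|q-p\|_1 .
\end{equation}
A number of samples logarithmic in $k$ suffices for constant $C$, both without privacy \cite{Yat85,DL01} and under central differential privacy \cite{BKSW19}.

Under local differential privacy (LDP), each sample belongs to a user who randomizes it before release. Gopi, Kamath, Kulkarni, Nikolov, Wu and Zhang \cite{GKKNWZ20}, building on Duchi and Rogers \cite{DR19}, showed that $\Omega(k/\alpha^2\varepsilon^2)$ samples are then necessary. Their hard class consists of Gaussians with identity covariance. Interaction attains this bound, but it forces the server to wait for some users before addressing others. For constant $C$, the published bounds are:
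\begin{itemize}
\item $O(k)$ samples with $O(\log\log k)$ rounds \cite{PAA24};
\item $\tilde O(k)$ samples in one round, if $p\in Q$ \cite{GKKNWZ20}; and
\item $\tilde O(k^{3/2})$ samples in one round, due to Kamath, Pour, Regehr and Woodruff \cite{KPRW25}.
\end{itemize}
Both \cite{GKKNWZ20} and \cite{KPRW25} ask whether a near-linear number of samples suffices in one round when $p$ is arbitrary.

\subsection{Results and Techniques}

We show that the exponent is $1$ for Gaussians. The result covers every \emph{$\kappa$-tame} class (Definition~\ref{def:tame}). Any set of Gaussians with a common nonsingular covariance is $8$-tame. Any set of product distributions whose marginals give every symbol probability at least $c$ is $(8/c^2)$-tame. Nothing is assumed about $p$. Hidden constants depend only on $\kappa$, and $\alpha,\beta,\varepsilon\in(0,1]$ throughout.

\begin{theorem}\label{thm:main}
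For every $\kappa$-tame class $Q$ of $k$ distributions and every integer $t\ge1$, there is a non-interactive $\varepsilon$-LDP protocol that uses
\[
k\cdot\exp\Big(O\big((\log k)^{1/2^t}(\log\log k)^4\big)\Big)\cdot\frac{\log(k/\beta)}{\alpha^2\varepsilon^2}
\]
samples and, for every $p$, satisfies \eqref{eq:goal} with $C=O(t^4)$ and probability at least $1-\beta$.
\end{theorem}

Thus $t=1$ gives $k^{1+o(1)}$ samples at a fixed constant factor. A slowly growing factor reduces the overhead to a polylogarithm.

\begin{theorem}\label{thm:polylog}
In the same setting, $k(\log k)^{O(1)}\log(k/\beta)/(\alpha^2\varepsilon^2)$ samples suffice for $C=O((\log\log k)^6)$.
\end{theorem}

The protocol itself applies to all classes. Its sample size is governed by a quantity $\Gamma_{\phi,\alpha}(Q)$, defined in Section~\ref{sec:mde}, which on a finite domain is the value of a semidefinite program. No non-interactive protocol does substantially better on any class.

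\begin{theorem}\label{thm:optimal}
Let $Q$ be any class of $k$ distributions.
\begin{enumerate}[(a)]
\item A non-interactive $\varepsilon$-LDP protocol with $O(\Gamma_{\phi,\alpha}(Q)\log(k/\beta)/\varepsilon^2)$ samples satisfies \eqref{eq:goal} with $C=1+4/\phi$ and probability at least $1-\beta$.
\item Any non-interactive $\varepsilon$-LDP protocol that satisfies \eqref{eq:goal} for every $p$, with a factor $C\ge1$ and probability at least $2/3$, uses at least $\Gamma_{1/(16C),\,4\alpha}(Q)/(64\varepsilon^2)$ samples.
\end{enumerate}
\end{theorem}

We do not settle whether a constant factor and near-linear sample size are possible for \emph{every} class. Theorem~\ref{thm:optimal} reduces that question to bounding $\Gamma$.

The algorithm of \cite{KPRW25} keeps few test functions and gives each its own users. We instead keep a test for every pair, and make the tests nearly linearly dependent so that they can be estimated together. Sections~\ref{sec:mde} and~\ref{sec:ldp} set up this estimator.

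Section~\ref{sec:hierarchy} constructs the tests. We split the graph of pairs at a given distance into pieces whose random walks have few large eigenvalues. The log-likelihood ratio of an edge telescopes into a few comparisons between random vertices near it, and we make each comparison bounded by taking its sine. Gaussian tails let us replace the sine by a polynomial of degree only $O(\sqrt{\log k})$. One step of the walk then pushes the monomials of this polynomial into a small eigenspace. Hypercontractivity shows that what is left over can be removed while keeping the test bounded. Section~\ref{sec:barriers} proves the lower bound and explains what is missing for general classes.

\subsection{Related Work}

The closest work is \cite{KPRW25}, whose relaxed minimum distance estimator we adapt. Estimating many queries through a matrix factorization is due, in the local model, to Edmonds, Nikolov and Ullman \cite{ENU20}, and rests on private vector mean estimation \cite{DJW18}. Factorization norms characterize non-interactive query release and learning \cite{ENU20,ENP22}. Theorem~\ref{thm:optimal} is the analogue for hypothesis selection. The main new step is the construction of tests with a cheap factorization.

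Lemma~\ref{lem:abs} is a version of the argument of Arora, Barak and Steurer \cite{ABS15} that many large eigenvalues yield a small non-expanding set. We also use ball growing \cite{Awe85}, hypercontractivity \cite{OD14} and the low-degree likelihood ratio \cite{KWB19}. Selecting few tests resembles building Euclidean spanners \cite{HIS13,KP26} or subset embeddings \cite{WZ26}. The constructions in those works have size $k^{1+c}$ with $c>0$ at each fixed distortion. See \cite{KST26} for recent non-private selection algorithms and \cite{AAS26} for locally private density estimation.

\section{Preliminaries}

\begin{definition}[\cite{War65,KLNRS11}]
A randomized map $R$ on $\X$ is an $\varepsilon$-randomizer if $\Pr[R(x)\in S]\le e^\varepsilon\Pr[R(x')\in S]$ for all $x,x',S$. In a non-interactive $\varepsilon$-LDP protocol, the server assigns an $\varepsilon$-randomizer to each user, possibly at random, before seeing any message. Each user applies it to an independent sample from $p$ and sends the result.
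\end{definition}

Write $\langle q,T\rangle=\E_{x\sim q}T(x)$. For a class $\{q_a\}$ of positive densities, put $s_a=\ln q_a$. We write $\E_a$ for expectation under $q_a$, and $\|F\|_{j,a}=(\E_a|F|^j)^{1/j}$.

\begin{definition}\label{def:tame}
Let $\kappa\ge1$ and let $d$ be a metric on $Q$. The pair $(Q,d)$ is \emph{$\kappa$-regular} if for all $a,b$, with $r=d(a,b)$:
\begin{enumerate}[(R1)]
\item $\int\sqrt{q_aq_b}\le e^{-r^2/\kappa}$;
\item $\E_ae^{y(s_b-s_a)}\le e^{\kappa(|y|+y^2)r^2}$ for all real $y$;
\item $\|F\|_{j,b}\le(\kappa j(1+r))^m\|F\|_{2,a}$ for all $j\ge2$ and all polynomials $F$ of degree at most $m$ in the log-likelihood ratios of $Q$.
\end{enumerate}
The class $Q$ is \emph{$\kappa$-tame} if there are a metric $d$ and randomized maps $\Phi_\theta$, $0<\theta\le1$, such that $\Phi_1$ is the identity and every $(\Phi_\theta Q,\theta d)$ is $\kappa$-regular.
\end{definition}

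\begin{lemma}
The Gaussian and product classes described before Theorem~\ref{thm:main} are tame.
\end{lemma}

\begin{proof}
For Gaussians, assume identity covariance and let $d$ be the distance between means. Put $\Phi_\theta(x)=\theta x+\sqrt{1-\theta^2}\,z$ with $z$ standard Gaussian. The left sides of (R1) and (R2) equal $e^{-r^2/8}$ and $e^{(y^2-y)r^2/2}$.

For products, let $d^2=\sum_id_i^2$, where $d_i$ is the Euclidean distance between the $i$th marginals. Let $\Phi_\theta$ replace each coordinate by a uniform symbol with probability $1-\theta$. Coordinate $i$ has affinity at most $1-d_i^2/8$, which gives (R1). Its log-likelihood ratio is at most $d_i/c$ in absolute value and has mean in $[-d_i^2/c,0]$. Hoeffding's lemma gives (R2).

For (R3), take $c=1$ in the Gaussian case. The function $F$ has Hermite or Efron--Stein degree at most $m$, so hypercontractivity gives $\|F\|_{j,a}\le(j/c)^{m/2}\|F\|_{2,a}$ for every $a$ \cite[Chapters 10, 11]{OD14}. Let $H$ be the projection of $q_b/q_a$ onto degrees at most $2m$ in $L^2(q_a)$. Then
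\[
\|F\|_{2,b}^2=\E_a[F^2H]\le\|F\|_{4,a}^2\|H\|_{2,a},\qquad
\|H\|_{2,a}^2\le\sum_{i\le2m}\frac{(r^2/c)^i}{i!}\le e\,(1+r/\sqrt c)^{4m}.
\]
These bounds give (R3) with $\kappa=8/c^2$. In both cases $\Phi_\theta$ yields a class of the same kind and multiplies $d$ by $\theta$.
\end{proof}

\begin{lemma}\label{lem:facts}
In a $\kappa$-regular class, with $r=d(a,b)$ and any function $F$:
\begin{enumerate}[(i)]
\item $\langle q_a-q_b,s_a-s_b\rangle\ge4r^2/\kappa$;
\item $\int|q_a-q_b||F|\le2\sqrt\kappa\,r\max\{\|F\|_{2,a},\|F\|_{2,b}\}$;
\item $\E_bF\le e^{3\kappa r^2}\|F\|_{2,a}$;
\item if $\sigma\ge\kappa\max\{r,r^2\}$, then $z=(s_b-s_a)/\sigma$ satisfies $\E_ae^{yz}\le e^{|y|+y^2}$ for all $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Jensen's inequality, applied to (R1) and to (R2) with $y\uparrow0$, gives $2r^2/\kappa\le\KL(q_a\|q_b)\le\kappa r^2$. This proves (i). For (ii), use Cauchy--Schwarz and $\int(\sqrt{q_a}-\sqrt{q_b})^2\le\KL(q_a\|q_b)$. For (iii), use Cauchy--Schwarz and (R2) with $y=2$. Part (iv) is (R2) rescaled.
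\end{proof}

\section{The Factorized Minimum Distance Estimator}\label{sec:mde}

\begin{definition}
A \emph{factorization} of a finite family of functions $(T_i)$ writes $T_i(x)=\langle a_i,b(x)\rangle$ in a Hilbert space, with $\|b(x)\|\le1$ for all $x$. The \emph{price} of $T_i$ is $\|a_i\|^2$. The \emph{cost} of the family is the infimum, over factorizations, of the largest price. Given probability weights on the indices, the \emph{mean cost} is the infimum of the mean price.
\end{definition}

The cost is the square of the $\gamma_2$ norm used in \cite{ENU20}.

\begin{lemma}\label{lem:rules}
\begin{enumerate}[(i)]
\item If every vector $(T_i(x))_i$ lies in one subspace of dimension $N$ and has weighted mean square at most $A$, the mean cost is at most $AN$.
\item The cost of a union of families is at most the sum of their costs. The same holds for mean cost, under any mixture of their weights.
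\item The mean cost of an average of families on the same weighted index set is at most the average of their mean costs.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $\sqrt A\,b(x)$ be the coordinate vector in an orthonormal basis of the subspace. For (ii), concatenate the maps $b$ with squared weights proportional to the costs. For (iii), concatenate them with equal weights.
\end{proof}

A \emph{$\phi$-test} for $q,q'$ is a function $T:\X\to[-1,1]$ whose \emph{gap} $g_T=|\langle q-q',T\rangle|$ is at least $\phi\|q-q'\|_1$. Consider families $\mathcal T$ consisting of one $\phi$-test for each pair in $Q$ at $\ell_1$-distance more than $\alpha$. Define $\Gamma_{\phi,\alpha}(Q)$ as the infimum, over such $\mathcal T$, of the cost of $(T/g_T)_{T\in\mathcal T}$. Up to sign, the functions $S=T/g_T$ are exactly those with $\langle q-q',S\rangle=1$ and $|S|\le1/(\phi\|q-q'\|_1)$. These constraints are linear in the Gram matrix of a factorization, which gives the semidefinite program.

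\begin{proposition}\label{prop:mde}
Let $\mathcal T$ be such a family and suppose $|\hat p_T-\langle p,T\rangle|\le g_T/4$ for all $T\in\mathcal T$. If $\hat q\in Q$ minimizes the score $\max_T\big(|\langle q,T\rangle-\hat p_T|-g_T/4\big)$, then $\|\hat q-p\|_1\le(1+4/\phi)\OPT+\alpha$.
\end{proposition}

\begin{proof}
A closest hypothesis $q^*$ has score at most $\OPT$, hence so does $\hat q$. If $\|\hat q-q^*\|_1>\alpha$, the test for this pair satisfies $g_T\le2\OPT+g_T/2$. Therefore $\|\hat q-q^*\|_1\le4\OPT/\phi$. The triangle inequality finishes the proof.
\end{proof}

\section{The Non-Interactive Locally Private Protocol}\label{sec:ldp}

The following is the factorization mechanism of \cite{ENU20}. We include a short proof.

\begin{proposition}\label{prop:ldp}
Given $N$ functions of cost at most $A$, a non-interactive $\varepsilon$-LDP protocol with $O(A\log(2N/\beta)/\varepsilon^2)$ samples estimates all their means to within $1/4$, with probability at least $1-\beta$.
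\end{proposition}

\begin{proof}
Take a factorization with prices at most $2A$. Project $b(x)$ onto the span of the $a_i$, and add one coordinate to make it a unit vector. A user holding $x$ draws a standard Gaussian vector $z$. The user sends $z$ and a bit $y$, which equals $\mathrm{sgn}\langle z,b(x)\rangle$ with probability $e^\varepsilon/(e^\varepsilon+1)$ and is flipped otherwise. This is an $\varepsilon$-randomizer. The variable
\[
\sqrt{\pi/2}\cdot\frac{e^\varepsilon+1}{e^\varepsilon-1}\cdot y\,\langle a_i,z\rangle
\]
has mean $\langle p,T_i\rangle$. Its absolute value is that of a Gaussian of variance $O(A/\varepsilon^2)$. Average over users, and apply the sub-Gaussian tail bound and a union bound.
\end{proof}

Propositions~\ref{prop:mde} and~\ref{prop:ldp} prove Theorem~\ref{thm:optimal}(a). It remains to find cheap tests.

\section{The Spectral Hierarchy}\label{sec:hierarchy}

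Put $\Lambda=\ln\ln k$. We assume that $k$ is large in terms of $\kappa$, since for bounded $k$ the tests $\mathrm{sgn}(q-q')$ have bounded cost.

\begin{theorem}\label{thm:cost}
Let $Q$ be $\kappa$-tame, and let $1\le t\le\Lambda$ and $1\le\ell\le\Lambda^2$ be integers. There is a family containing a $\phi$-test for every pair in $Q$, with $1/\phi=O(t^4\ell^{5/2})$, whose cost is at most
\[
k\cdot\exp\Big(O\big(\Lambda+\Lambda^4\ell^{-2}(\ln k)^{1/2^t}\big)\Big).
\]
\end{theorem}

The quantity $\Gamma_{\phi,\alpha}(Q)$ is at most this cost divided by $(\phi\alpha)^2$. So Theorem~\ref{thm:main} follows with $\ell=1$, after replacing $t$ by $\lfloor\Lambda\rfloor$ if it is larger. Theorem~\ref{thm:polylog} follows with $\ell=\lfloor\Lambda^2\rfloor$ and $t=\lceil\log_2\Lambda\rceil$.

\subsection{Decomposing a Graph}

All graphs are simple, have at most $k$ vertices, and have no isolated vertices. The \emph{density} of $H$ is $|E_H|/|V_H|$. Its \emph{eigenvalues} are those of its random walk matrix, which is self-adjoint for the distribution $\pi_H$ proportional to degree. We use three standard facts.

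\emph{Cores.} A graph of density at least $D$ has a subgraph whose density and minimum degree are both at least $D$. To find it, repeatedly delete vertices of degree below $D$.

\emph{Balls.} Suppose $H$ has minimum degree at least $D$, and let $A>1$. Grow a ball until one step multiplies its size by at most $A$. The resulting ball has radius at most $1+\log_A|V_H|$ and induces a graph of density at least $D/(2A)$.

\emph{Peeling.} Suppose every subgraph of $H$, say of density $D$, contains a piece of some desired kind with density at least $D/A$. Remove the edges of such pieces one piece at a time. A piece $C$ removed when $N$ edges remain has $|V_C|\le A|V_H||E_C|/N$. Hence $E_H$ is partitioned into pieces with $\sum_C|V_C|\le A(1+2\ln k)|V_H|$.

\begin{lemma}\label{lem:abs}
Let $\lambda\le1/2$, and let $H$ have minimum degree at least $D$ and $N$ edges, where $N^{1/32}\ge\lambda^{-69}$. Suppose more than $N^{1/8}$ eigenvalues have absolute value at least $\lambda$. Then $H$ has a subgraph with at most $N^{31/32}$ edges and density at least $\lambda^{134}D$.
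\end{lemma}

\begin{proof}
Let $P$ be the walk matrix and work in $L^2(\pi)$, where $\pi=\pi_H$. Put $j=\lfloor\ln N/(32\ln(1/\lambda))\rfloor$. For a vertex $u$, let $h_i=P^i(u,\cdot)/\pi$, so that $h_{i+1}=Ph_i$. We have $\E_{u\sim\pi}\|h_j\|^2=\mathrm{tr}\,P^{2j}\ge N^{1/16}$. Fix $u$ with $\|h_j\|^2\ge N^{1/16}$. Since $\|h_0\|^2\le2N$, some $i<j$ has
\[
\|h_{i+1}\|^2\ge N^{-1/j}\|h_i\|^2\ge\lambda^{64}\|h_i\|^2 .
\]
Put $h=h_i+h_{i+1}$ and $\rho=\lambda^{64}/4$. Then $\E_\pi h=2$, $\|h\|^2\ge N^{1/16}$, and $\langle h,Ph\rangle\ge2\|h_{i+1}\|^2\ge2\rho\|h\|^2$.

Let $f=(h-\tau)_+$ with $\tau=\rho\|h\|^2/4$. Then $\langle f,Pf\rangle\ge\langle h,Ph\rangle-4\tau\ge\rho\|h\|^2\ge\rho\|f\|^2$. The support of $f$ has measure at most $2/\tau\le N^{-1/32}$. For a random oriented edge $ab$, Cauchy--Schwarz gives
\[
\E\min\{f_a^2,f_b^2\}\ge\frac{(\E f_af_b)^2}{\E\max\{f_a^2,f_b^2\}}\ge\frac{\rho^2}{2}\|f\|^2 .
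\]
So some nonempty level set $S$ of $f^2$, inside the support, keeps a $\rho^2/2$ fraction of its total degree within $S$. It spans at least $\rho^2D|S|/4\ge\lambda^{134}D|S|$ edges, and at most $\pi(S)N$.
\end{proof}

\begin{proposition}\label{prop:decomp}
Let $c_1=10^5$, $M\ge(\ln k)^{c_1}$ and $\lambda=M^{-1/(c_1\Lambda)}$. The edges of any graph $H$ can be partitioned into pieces $C$ with $\sum_C|V_C|\le M|V_H|$, each of which is either
\begin{itemize}
\item \emph{shallow:} its diameter is at most $200$; or
\item \emph{spectral:} $|E_C|>M^{24}$, and at most $|E_C|^{1/8}$ of its eigenvalues have absolute value at least $\lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
Start from any subgraph of density $D$. Alternately pass to a core and apply Lemma~\ref{lem:abs}, until the core is spectral or has at most $M^{24}$ edges. The logarithm of the number of edges starts below $2\ln k$ and shrinks by a factor $31/32$ each time. So there are at most $40\Lambda$ steps, and the density stays above $D\lambda^{5360\Lambda}\ge DM^{-1/4}$. If the final core has at most $M^{24}$ edges, take a ball in it with $A=M^{1/4}$. In both cases we obtain a piece of density at least $D/(2M^{1/2})$. Now peel.
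\end{proof}

We apply this at rapidly increasing values of $M$. Set $c_2=800\kappa$, $B=100c_1c_2\Lambda^2/\ell$, and
\[
\ln M_1=c_1\Lambda+2B^2(2\ln k)^{1/2^t},\qquad \ln M_{i+1}=(\ln M_i)^2/B^2 .
\]
Then $M_{i+1}\ge M_i^2$ and $M_{t+1}\ge k^2$.

\begin{definition}
The \emph{spectral hierarchy} of a graph $G$ is built as follows. At level $0$, balls with $A=2$ and peeling partition $E_G$ into pieces of diameter $O(\ln k)$. Proposition~\ref{prop:decomp} with $M=M_1$ splits each into children at level $1$. Each spectral piece $C$ at level $i\ge1$ is split into children using $M(C)=\min\{M_{i+1},|E_C|^{1/24}\}$. Shallow pieces are not split.
\end{definition}

If $M(C)<M_{i+1}$, no child of $C$ has enough edges to be spectral. So every spectral piece at level $i$ was produced with $M=M_i$ and has $M(C)\ge M_i$. Every edge reaches a shallow piece by level $t+1$. The pieces at level $i\ge1$ satisfy
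\begin{equation}\label{eq:overlap}
\sum_C|V_C|\le|V_G|\,M_1^{1/2}M_1M_2\cdots M_i\le|V_G|\,M_i^2 .
\end{equation}

\subsection{Soft Comparisons}

Let $L=2t\ell+201$. In this subsection $(Q,d)$ is $\kappa$-regular, $r\le1/L$, and $G$ is a graph on a subset of $Q$ whose edges have length in $[r/8,r]$.

Give each piece $C$ a Markov kernel $P_C$ on $V_C$. For a spectral piece it takes $\ell$ steps of the random walk on $C$. For a shallow piece it jumps to a sample from $\pi_C$. Define $K_C$ to be the identity at level $0$, and $K_{C'}=P_{C'}K_C$ for a child $C'$ of $C$. Thus $K_{C'}$ moves first in $C'$ and then in each ancestor in turn.

Fix a vertex $o$ in each piece of level $0$. For $a$ in that piece put
\[
Z_a=\frac{s_a-s_o}{\kappa LrW},\qquad W=c_3\sqrt{tL},
\]
where $c_3\ge1$ depends only on $\kappa$ and is chosen later. An \emph{incidence} of $C$ is a pair $(u,C')$ with $C'$ a child of $C$ and $u\in V_{C'}$. It has weight $\deg_{C'}(u)/(2|E_C|)$, so the marginal of $u$ is $\pi_C$. Its \emph{soft comparison} is the function of $x$ given by
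\[
S(u,C')=\E\sin(Z_a-Z_b),\qquad a\sim K_C(u,\cdot),\ b\sim K_{C'}(u,\cdot)\text{ independent}.
\]
The vertices $a$, $b$, $u$ and any neighbour of $u$ are within distance $Lr\le1$ of one another.

The next proposition is the core of the proof. It approximates all soft comparisons of a spectral piece at a cost far below its number of vertices.

\begin{proposition}\label{prop:compress}
Let $C$ be a spectral piece at level $i$, and let $\eta=\Lambda^{-10}$. There are functions $\tilde S(u,C'):\X\to[-2,2]$ of mean cost at most $12|V_C|/M_i^2$ with the following property. Outside a set of incidences of weight $\eta$, we have $\|\tilde S(u,C')-S(u,C')\|_{2,v}\le3\eta$ for every $v\in V_C$ with $d(u,v)\le1$.
\end{proposition}

\begin{proof}
Write $\pi=\pi_C$ and $M=M(C)\le k$, and set
\[
m=\lceil c_2\sqrt{\ln M}\rceil,\qquad R=5\sqrt{\kappa\ln M},\qquad U=(\ln k)^{5m}.
\]
The eigenvalue threshold of $C$ is $\lambda=M_i^{-1/(c_1\Lambda)}$. By the choice of $B$,
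\begin{equation}\label{eq:decay}
\ell\ln(1/\lambda)=100c_2\Lambda\sqrt{\ln M_{i+1}}\ge50m\Lambda,\qquad\text{so}\qquad\lambda^\ell\le U^{-10}.
\end{equation}
All hypotheses below lie in one piece of level $0$, so their distances are $O(r\ln k)$. For degree at most $m$ and $j=O(\ln k)$, the factor in (R3) is therefore at most $U$. Lemma~\ref{lem:facts}(iv) gives $\|Z_a\|_{2,o}=O(\ln^2k)$, and then (R3) gives $\|Z_a^h\|_{4,o}\le U$ for $0\le h\le m$.

\medskip\noindent\emph{Step 1: a polynomial in a small subspace.}
Replace the sine by its Taylor polynomial of degree $m$. With $f_h=K_CZ^h/h!$, this turns $S(u,C')$ into
\[
S'(u,C')=\sum_{h+h'\le m}\epsilon_{hh'}\,f_h(u)\,(P_{C'}f_{h'})(u),\qquad\epsilon_{hh'}\in\{0,\pm1\}.
\]
Let $\bar f_h$ be the projection of $f_h$ onto the eigenvectors of $C$ whose eigenvalues have absolute value at least $\lambda$. Define $F(u,C')$ by the same formula with $\bar f$ in place of $f$. For every $x$, the vector $F$ lies in the span of the functions $(u,C')\mapsto g(u)(P_{C'}g')(u)$, where $g,g'$ range over those eigenvectors. This span does not depend on $x$ and has dimension at most $|E_C|^{1/4}\le|V_C|^{1/2}$.

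Each $f_h$ is obtained by applying $\ell$ steps of the walk to averages of the functions $Z_a^h/h!$. So \eqref{eq:decay} gives
\[
\E_{u\sim\pi}\|(f_h-\bar f_h)(u)\|_{2,o}^2\le\lambda^{2\ell}U^2\le U^{-18}.
\]
The same bound holds for $P_{C'}(f_h-\bar f_h)(u)$ averaged over incidences, because $P_{C'}$ contracts $L^2(\pi_{C'})$. Call an incidence \emph{good} if these $2(m+1)$ norms are all at most $U^{-8}$. By Markov's inequality the other incidences have weight at most $\eta$.

At a good incidence, (R3) bounds the corresponding $4$-norms by $U^{-7}$. H\"older's inequality then gives $\|F-S'\|_{2,o}\le3(m+1)^2U^{-6}\le U^{-5}$. Now $F-S'$ is a polynomial of degree at most $m$ in the log-likelihood ratios. Taking $j=\lceil20\ln M\rceil$ in (R3) gives $\|F-S'\|_{j,v}\le U^{-4}\le\eta/e$ for every $v\in V_C$. Hence
\begin{equation}\label{eq:high}
\E_v(|F-S'|-\eta)_+^2\le\eta^{2-j}\,\E_v|F-S'|^j\le M^{-20}.
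\end{equation}

\medskip\noindent\emph{Step 2: the Taylor remainder.}
At $z=Z_a-Z_b$ the remainder is at most
\[
\frac{|z|^{m+1}}{(m+1)!}\le2^{-m}+e^{|z|}\,\mathbf 1[|z|>m/6],
\]
and $2^{-m}\le\eta$. Lemma~\ref{lem:facts}(iv) with $y=\pm(4+m/12)$ gives
\[
\E_b\big[e^{4|z|}\mathbf 1[|z|>m/6]\big]\le e^{-m^2/144+O(m)}\le e^{-m^2/200}.
\]
If $d(u,v)\le4R+1$, Lemma~\ref{lem:facts}(iii) and the choice of $c_2$ give
\[
\E_v\big[e^{2|z|}\mathbf 1[|z|>m/6]\big]\le e^{3\kappa(4R+2)^2-m^2/400}\le M^{-20}.
\]
Put $\xi=(|F-S|-2\eta)_+$. Averaging over $a,b$ and using \eqref{eq:high}, we obtain
\begin{equation}\label{eq:xi}
\E_v\,\xi(u,C')^2\le4M^{-20}\qquad\text{if $(u,C')$ is good and }d(u,v)\le4R+1 .
\end{equation}

\medskip\noindent\emph{Step 3: switching off distant comparisons.}
The bound \eqref{eq:xi} concerns typical samples from nearby hypotheses, but the cost must be bounded for every $x$. Call $u\in V_C$ \emph{crowded} if the ball of radius $R$ around it has $\pi$-measure at least $M^{-4}$. A maximal set of crowded vertices at mutual distances above $2R$ has at most $M^4$ elements. So the good incidences at crowded vertices split into at most $M^4$ groups, each with vertices at mutual distance at most $4R$. Define $\tilde S$ at a point $x$ as follows.
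\begin{itemize}
\item A group is \emph{active} if the weighted average of $\xi^2$ over it is at most $M^{-3}$. On an active group, $\tilde S$ is $F$ clipped to $[-2,2]$.
\item An uncrowded vertex $u$ is \emph{active} if $\pi\{w:q_w(x)\ge q_u(x)\}\le M^{-3}$. At its incidences, $\tilde S=S$.
\item Everywhere else, $\tilde S=0$.
\end{itemize}

We first bound the cost. Fix any $x$. Clipping changes $F$ by at most $\xi$. The active uncrowded vertices have total measure at most $M^{-3}$, as we see by considering the one with the smallest $q_u(x)$. So $\tilde S$ is within mean square distance $2M^{-3}$ of the vector that equals $F$ on active groups and $0$ elsewhere. That vector lies in a fixed subspace of dimension at most $M^4|V_C|^{1/2}\le|V_C|/M^2$, since $|V_C|\ge M^{12}$. Split $\tilde S$ into its projection onto this subspace and the residual. There are at most $M|V_C|$ incidences, so Lemma~\ref{lem:rules}(i) and (iii) bound the mean cost by
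\[
2\big(4|V_C|/M^2+2M^{-3}\cdot M|V_C|\big)\le12|V_C|/M_i^2 .
\]

Now we check accuracy. Let $(u,C')$ be good and $d(u,v)\le1$. Suppose $u$ is crowded. By \eqref{eq:xi} and Markov's inequality, its group is inactive with $q_v$-probability at most $4M^{-17}$. When it is active, $|\tilde S-S|\le2\eta+\xi$. Hence $\|\tilde S-S\|_{2,v}\le3\eta$.

Suppose $u$ is uncrowded. If $d(u,w)>R$, then Cauchy--Schwarz, (R1) and (R2) give
\[
\Pr_{x\sim q_v}[q_w(x)\ge q_u(x)]\le\E_v\Big(\frac{q_w}{q_v}\cdot\frac{q_v}{q_u}\Big)^{1/4}\le e^{-(R-1)^2/(2\kappa)+\kappa}\le M^{-4}.
\]
So $\pi\{w:q_w(x)\ge q_u(x)\}$ has mean at most $2M^{-4}$, and $u$ is inactive with probability at most $2/M$. Hence $\|\tilde S-S\|_{2,v}\le\sqrt{2/M}\le3\eta$.
\end{proof}

\begin{proposition}\label{prop:graph}
There are functions $T_{uv}:\X\to[-1,1]$, one for each edge of $G$, of cost $O(|V_G|M_1^2\ln k)$, such that $|\langle q_u-q_v,T_{uv}\rangle|\ge\psi r$ with $\psi=\Omega((tL)^{-3/2})$.
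\end{proposition}

\begin{proof}
It suffices to serve half of the edges at cost $O(|V_G|M_1^2)$. We can then repeat on the remaining edges and apply Lemma~\ref{lem:rules}(ii).

For incidences of pieces at level $0$, put $\tilde S=S$. By \eqref{eq:overlap} there are at most $|V_G|M_1^2$ of them, and this bounds their mean cost. At each later level, Proposition~\ref{prop:compress} and \eqref{eq:overlap} bound the combined mean cost by $12|V_G|$. If the edge $uv$ lies in the pieces $C_0\supseteq\dots\supseteq C_h$, with $C_h$ shallow, set
\[
T_{uv}=\frac1{4(t+1)}\sum_{i=1}^h\big(\tilde S(u,C_i)-\tilde S(v,C_i)\big).
\]
A uniform oriented edge of a piece induces exactly the weights on its incidences. So Lemma~\ref{lem:rules} gives mean cost $O(|V_G|M_1^2)$ over oriented edges. By Markov's inequality, three quarters of them have price $O(|V_G|M_1^2)$. At most a $2t\eta\le1/4$ fraction use an exceptional incidence. Fix an edge that has low price and uses none.

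If every sine is replaced by its argument, the sum of the soft comparisons telescopes to
\[
(Z_u-K_{C_h}Z(u))-(Z_v-K_{C_h}Z(v))=Z_u-Z_v ,
\]
because $K_{C_h}Z$ is constant on a shallow piece. We have $|\sin z-z|\le|z|^3$. By Lemma~\ref{lem:facts}(iv), each $Z_a-Z_b$ has $6$-norm $O(1/W)$ under both $q_u$ and $q_v$. So $4(t+1)T_{uv}-(Z_u-Z_v)$ has $2$-norm $O(t(W^{-3}+\eta))$ under both, with a constant independent of $c_3$. Lemma~\ref{lem:facts}(i) and (ii) now give
\[
4(t+1)\langle q_u-q_v,T_{uv}\rangle\ge\frac{r}{16\kappa^2LW}-O\big(rt(W^{-3}+\eta)\big).
\]
Choose $c_3$ large. Since $tLW=O(\Lambda^6)$ and $\eta=\Lambda^{-10}$, the right side is at least $r/(32\kappa^2LW)$.
\end{proof}

\subsection{Combining the Scales}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
Choose nested nets $N_i\subseteq Q$ for $i\in\mathbb Z$. Start with $N_i=Q$ for all sufficiently negative $i$, and let $N_{i+1}$ be a maximal $2^{i+1}$-separated subset of $N_i$. Every hypothesis is within $2^{i+1}$ of $N_i$. Fix an integer $j\ge4$ with $2^{-j}\le\psi/(8\sqrt\kappa)$ and $j=O(\ln\Lambda)$.

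For each pair at distance in $(2^{i-1},2^i]$, join the points of $N_{i-j}$ nearest to its two members. Call the resulting graph $G_i$. Its edges have length in $[2^{i-2},2^{i+1}]$. Its vertices that lie in $N_{i+3}$ have disjoint nonempty neighbourhoods outside $N_{i+3}$. Hence
\[
\sum_i|V_{G_i}|\le\sum_i2|N_{i-j}\setminus N_{i+3}|\le2(j+3)k .
\]

Put $r=\min\{2^{i+1},1/L\}$ and $\theta=r/2^{i+1}$. Apply Proposition~\ref{prop:graph} to $G_i$ in the regular class $(\Phi_\theta Q,\theta d)$. Pull each test back to $x\mapsto\E\,T(\Phi_\theta(x))$, which increases neither its bound nor the cost. By Lemma~\ref{lem:facts}(ii), passing from the net points to the original pair changes the gap by at most $4\sqrt\kappa\,2^{-j}r\le\psi r/2$.

The original pair has $\ell_1$-distance at most $2\sqrt\kappa\,r$ if $\theta=1$, and at most $2=2Lr$ otherwise. So it has a $\phi$-test with $\phi=\psi/(4\sqrt\kappa L)=\Omega(t^{-4}\ell^{-5/2})$. By Lemma~\ref{lem:rules}(ii), the total cost is $O(jkM_1^2\ln k)\le kM_1^3$.
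\end{proof}

\section{Barriers for General Classes}\label{sec:barriers}

\subsection{Every Protocol Yields a Factorization}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}(b)]
Let the protocol use randomizers $R_1,\dots,R_n$, and fix $x_0\in\X$. Define
\[
b(x)=\Big(\frac{dR_i(x)}{dR_i(x_0)}-1\Big)_{i\le n}\ \in\ \bigoplus_iL^2(R_i(x_0)),
\]
where squared norms are also averaged over the server's randomness. Then $\|b(x)\|^2\le4n\varepsilon^2$. Write $b(p)=\E_{x\sim p}b(x)$. Bounding KL divergence by $\chi^2$ divergence shows that the transcripts under $p$ and $p'$ have KL divergence at most $e\|b(p)-b(p')\|^2$.

Fix $q,q'\in Q$ with $\Delta=\|q-q'\|_1>4\alpha$, and let $\zeta=\Delta/(16C)$. Consider $p=(1-\zeta)q+\zeta\nu$ and $p'=(1-\zeta)q'+\zeta\nu'$ for arbitrary distributions $\nu,\nu'$. A correct output is within $2C\zeta+\alpha<3\Delta/8$ of the input distribution, while $\|p-p'\|_1\ge3\Delta/4$. So the transcripts have total variation distance at least $1/3$. Pinsker's inequality gives $\|b(p)-b(p')\|\ge1/4$.

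The vectors $b(p)-b(p')$ form a convex set. Hence there is a unit vector $a$ such that $S(x)=\langle a,b(x)\rangle$ satisfies $\langle p-p',S\rangle\ge1/4$ for all $\nu,\nu'$. Equivalently,
\[
(1-\zeta)\langle q-q',S\rangle\ge1/4+\zeta(\sup S-\inf S).
\]
Since $S(x_0)=0$, we have $\|S\|_\infty\le\sup S-\inf S$. So $T=S/\|S\|_\infty$ has gap at least $\zeta$ and is a $1/(16C)$-test. Also $T/g_T=S/\langle q-q',S\rangle$, and the denominator is at least $1/4$. All pairs share the map $b$, so these normalized tests have cost at most $64n\varepsilon^2$.
\end{proof}

\subsection{Where Tameness Is Used}

The hierarchy and the telescoping identity exist for every graph. Tameness enters mainly in two places. First, light tails make a clipped log-likelihood ratio a good test and keep the Taylor degree small. Second, (R3) shows that the projection error is bounded for all but a tiny fraction of samples, outside a set of incidences fixed in advance. In a general class this error may be large on a set that depends on $x$. Then \eqref{eq:high} need not hold, and we do not know a substitute.

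\section{Conclusion}

For Gaussians with a common covariance, and for product distributions with marginals bounded away from zero, one round and $k^{1+o(1)}$ samples suffice for locally private hypothesis selection with a constant factor. For Gaussians this matches the exponent of the lower bound for interactive protocols. The saving comes from estimating all pairwise tests jointly, and Theorem~\ref{thm:optimal} shows that this approach is essentially optimal for every class. Two questions remain open: whether the overhead can be polylogarithmic at a constant factor, and whether tameness can be dropped.

\end{document}
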